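\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Haus}{\mathcal{H}^{d-2}}
\newcommand{\gain}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
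\newcommand{\im}{\operatorname{Im}}
\newcommand{\dga}{\dot\gamma}
\newcommand{\Wz}{Weitzenb\"ock}

\begin{document}

\title{\Wz\ manifolds of every dimension as homogenization limits of
crystals with dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Maor showed that surfaces with torsion are limits of
locally-Euclidean surfaces with edge-dislocations. We prove such a
homogenization theorem for compact \Wz\ manifolds of every dimension. The
dislocations are smooth submanifolds, and in three dimensions they are disjoint
curves. Their Burgers vectors are basis vectors of a lattice of spacing $\e$,
and their cores may have radius $O(\e)$. The parallel frames converge at the
optimal rate in every $L^p$. The constant in the $L^2$ estimate and the total
length of the dislocations are optimal up to an arbitrarily small error.
\end{abstract}

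\section{Introduction}

A solid with finitely many dislocations is described by a locally-Euclidean
manifold from which thin cores have been removed. A solid with a continuous
distribution of dislocations is described, following Bilby et al.\ \cite{BBS55},
by a \Wz\ manifold $(\N,\g,\nabla)$: here $\nabla$ is a flat metric connection,
and its torsion is the dislocation density. To derive the second model from the
first, Kupferman and Maor \cite{KM15,KM16} introduced the following notion.
All our \Wz\ manifolds are smooth, compact, connected and oriented, and may have
corners.

\begin{definition}\label{def:conv}
A sequence of \Wz\ manifolds $(\M_n,\g_n,\nabla_n)$ converges to
$(\N,\g,\nabla)$ with exponent $p$ if there are embeddings $F_n:\M_n\to\N$ for
which:
\begin{enumerate}
\item $\Vol(\N\setminus F_n(\M_n))\to0$.
\item $\dis F_n=\sup_{x,y}|\ds_n(x,y)-\ds(F_nx,F_ny)|\to0$, where $\ds_n$ and
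$\ds$ are the length distances.
\item $\dist(dF_n^{-1},\mathrm{SO}(\g,\g_n))\to0$ in $L^p(F_n(\M_n))$.
\item $\N$ is covered by open sets $U$ with a $\nabla$-parallel frame $E$ on $U$
and $\nabla_n$-parallel frames $E_n$ on $F_n^{-1}(U)$, such that
$(F_n)_\star E_n-E\to0$ in $L^p(U\cap F_n(\M_n))$.
\end{enumerate}
\end{definition}

The main theorem of \cite{KM16} realizes two-dimensional \Wz\ manifolds as such
limits of locally-Euclidean surfaces. It uses about $n^2$ dislocations with cores
of radius $O(n^{-2})$, whose Burgers vectors are dictated by a geodesic
triangulation. The result was later combined with the convergence of elastic
energies \cite{EKM20} and recast in terms of currents \cite{KO20}. Lattice-valued
Burgers vectors are treated in \cite{KM23}, in a regime where the limiting body
has no torsion. The constructions in these works are two-dimensional. In three
dimensions, dislocation densities have been approximated, as measures, by
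polyhedral loops with optimal line energy (see Fortuna and Garroni \cite{FG23}).
This does not control the metric or the connection of the dislocated body. We
know of no earlier version of the theorem of \cite{KM16} in dimension three or
higher.

We first specify the permitted Burgers vectors. A \emph{Burgers system} on $\N$
consists of smooth one-forms $\theta^a$ and vector fields $b_a$, $1\le a\le m$,
such that
\[
\sum_a\theta^a\otimes b_a=\id,\qquad
\nabla b_a=0\ \text{ near the support of }\theta^a .
\]
The torsion is then $\sum_a d\theta^a\otimes b_a$. The main example is a global
parallel frame $(b_a)$ with its dual coframe. Multiplying local parallel coframes
by a partition of unity shows that a Burgers system always exists.

A two-form can be written at each point as
$\omega=\sum_j\lambda_j\,e^{2j-1}\wedge e^{2j}$, with $(e^i)$ orthonormal and
$\lambda_j\ge0$. Its mass norm is $|\omega|_*=\sum_j\lambda_j$. We write
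$\Ball(X,r)$ for the open $r$-neighborhood of $X$, and set
\[
\m_a=\int_\N|d\theta^a|_*\,,\qquad
\mathcal{E}_p(\e,\rho)=\e^{p-1}\int_\rho^{\sqrt\e}r^{1-p}\,dr .
\]
In our main theorem, $\e$ is the lattice spacing and $\rho$ is the core radius.

\begin{theorem}\label{th:main}
Let $(\N,\g,\nabla)$ be a \Wz\ manifold of dimension $d\ge2$ with a Burgers
system, and let $\eta>0$. There are constants $c_0,C_0,c,C>0$ such that for all
small $\e>0$ there exist
\begin{itemize}
\item compact, smooth, oriented submanifolds $\Sigma_a\subset\N$ of codimension
two, with $\partial\Sigma_a\subset\partial\N$ and union $\Sigma$,
\item closed one-forms $\theta^a_\e$ on $\N\setminus\Sigma_a$, with periods in
$\e\Z$ and period $\pm\e$ around $\Sigma_a$,
\item for each $\rho\in[C_0\e,c_0\sqrt\e]$, a compact connected manifold with
corners $\M_\e\subset\N$ with
$\Ball(\Sigma,\rho)\subset\N\setminus\M_\e\subset\Ball(\Sigma,C\rho)$,
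\end{itemize}
having the following properties.
\begin{enumerate}
\item The map $P=\sum_a\theta_\e^a\otimes b_a$ satisfies $|P-\id|\le1/2$ on
$\M_\e$. The metric $\g_\e=\g(P\cdot,P\cdot)$ is locally Euclidean, and its
Levi-Civita connection is $\nabla_\e=P^{-1}\circ\nabla\circ P$.
\item $\Vol\Ball(\Sigma,r)\le Cr^2/\e$ for all $r>0$. The currents $\e\Sigma_a$
converge to $d\theta^a$ in the interior of $\N$, and
$\e\,\Haus(\Sigma_a)\le\m_a+\eta$. If $d\le3$, then
$\ds(\Sigma_a,\Sigma_{a'})\ge c\sqrt\e$ for $a\ne a'$.
\item $|\theta_\e^a-\theta^a|\le C\e/\rho$ on $\M_\e$, and for $1\le p<\infty$,
\begin{align*}
\int_{\M_\e}|\theta^a_\e-\theta^a|^p&\le C_p\,\mathcal{E}_p(\e,\rho),\\
\int_{\M_\e}|\theta^a_\e-\theta^a|^2&\le
(\m_a+\eta)\frac{\e}{2\pi}\log\frac{\sqrt\e}{\rho}+C\e .
\end{align*}
\item The inclusion $F_\e:(\M_\e,\ds_\e)\to(\N,\ds)$ is $C$-bi-Lipschitz, and
$\dis F_\e\le C\rho^2/\e+o(1)$ as $\e\to0$, uniformly in $\rho$.
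\end{enumerate}
Consequently, $(\M_\e,\g_\e,\nabla_\e)$ converges to $(\N,\g,\nabla)$ with every
exponent $p<\infty$ whenever $\rho=o(\sqrt\e)$, and in particular for
$\rho=C_0\e$.
\end{theorem}

Thus $\Sigma_a$ is a dislocation with Burgers vector $\e b_a$. By Item~1, every
loop in $\M_\e$ has conjugate holonomies for $\nabla_\e$ and $\nabla$, so there
are no disclinations. If $(b_a)$ is a global parallel frame, then integrating
$P$ gives a local isometry from $\M_\e$ to the flat torus whose lattice is
generated by the $\e b_a$. In this sense $\M_\e$ is a crystal. The regime of
\cite{KM16} is $d=2$ and $\rho\sim\e\sim n^{-2}$. If $\rho/\e\to\infty$, however
slowly, the frames converge uniformly. Since the $F_\e$ are uniformly
bi-Lipschitz, the stronger definition of convergence in the erratum to
\cite{KM15} is satisfied as well.

The constant $\m_a$ in Item~2 cannot be lowered, by the lower semicontinuity of
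mass. The next theorem shows that Item~3 is optimal among all bodies whose cores
have comparable size, whatever their shape.

\begin{theorem}\label{th:lower}
Let $\theta$ be a smooth one-form on $\N$ with $\m=\int_\N|d\theta|_*>0$, and let
$\e\le\rho=o(\sqrt\e)$. Let $H_\e\subset\N$ be closed sets with
$\Vol\Ball(H_\e,\rho)=O(\rho^2/\e)$, and let $\theta_\e$ be smooth closed
one-forms on $\N\setminus H_\e$. Then, for $1\le p<\infty$ and small $\e$,
\[
\sup|\theta_\e-\theta|\ge\frac{c\,\e}{\rho},\qquad
\int_{\N\setminus H_\e}|\theta_\e-\theta|^p\ge c_p\,\mathcal{E}_p(\e,\rho),
\]
with $c,c_p>0$ independent of $\e$. If the periods of $\theta_\e$ lie in $\e\Z$,
then
\[
\int_{\N\setminus H_\e}|\theta_\e-\theta|^2\ge
(\m-o(1))\frac{\e}{2\pi}\log\frac{\sqrt\e}{\rho}.
\]
\end{theorem}

For $\rho\sim\e$, the best possible $L^p$ error is therefore of order $\e^{1/2}$
for $p<2$, of order $(\e|\log\e|)^{1/2}$ for $p=2$, and of order $\e^{1/p}$ for
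$p>2$.

We also determine which limits can be reached with path-independent parallel
transport.

\begin{theorem}\label{th:hol}
A \Wz\ manifold $(\N,\g,\nabla)$ of dimension $d\ge2$ is a limit of
locally-Euclidean manifolds with trivial holonomy if and only if $\nabla$ has
trivial holonomy.
\end{theorem}

The theorem of \cite{KM16} should therefore be read with the hypothesis that a
global parallel frame exists, as it is in \cite{EKM20}. An annulus in a cone of
angle $\pi$ shows that flatness of $\nabla$ is not enough.

Item~4 of Theorem~\ref{th:main} involves a difficulty that is absent in the plane.
A path that spirals tightly around a screw dislocation is shorter, by a fixed
factor, than a path running alongside it. We remove these shortcuts by
corrugating the dislocations on many scales. The following proposition describes
what happens if this step is omitted.

\begin{proposition}\label{prop:plain}
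Without corrugation, the construction satisfies Items~1--3 of
Theorem~\ref{th:main} and the bi-Lipschitz bound, and the $\Sigma_a$ have
curvature $O(\e^{-1/2})$. Moreover:
\begin{enumerate}
\item In every dimension, $\dis F_\e\le C(\rho^2/\e+\e^2/\rho^2)$. This is
$O(\sqrt\e)$ for $\rho=\e^{3/4}$.
\item If $d=2$, then $\dis F_\e\le C(\rho^2/\e+\sqrt\e)$.
\item If $d=3$, $\rho=O(\e)$, and the axial torsion
$\sum_a d\theta^a\wedge b_a^\flat$ does not vanish identically, then
$\liminf_{\e\to0}\dis F_\e>0$.
\end{enumerate}
\end{proposition}

We do not claim that these rates for the distortion are optimal. For the
corrugated bodies we prove only that it tends to zero.

\paragraph{Examples.}
\begin{enumerate}
\item The unit cube with the parallel orthonormal coframe $dx$, $dy$, $dz-x\,dy$
is a body with a uniform density of screw dislocations. Here $\m_1=\m_2=0$ and
$\m_3=1$.
\item The unit sphere $S^3$ with a left-invariant orthonormal frame has
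$\m_a=4\pi^2$. It is thus a limit of flat link complements with trivial holonomy,
where the links have length about $12\pi^2/\e$.
\end{enumerate}
In both examples the axial torsion is non-zero.

\medskip
Our dislocations are the zero sets of complex functions, in the same way as the
vortices of a superconductor in a strong magnetic field. The $L^2$ asymptotics
parallel those of the Ginzburg--Landau energy in the mixed phase
\cite{SS07,Kac10,Att14}. From that theory we borrow Abrikosov lattices, and the
ball construction of Sandier \cite{San98} and Jerrard \cite{Jer99}. Uniform
smoothness of the zero sets is obtained by the globalization scheme of Donaldson
\cite{Don96} (see also \cite{Aur97}), which is simpler here because nothing needs
to remain holomorphic. Corrugations on rapidly decreasing scales go back to Nash
\cite{Nas54}.

Section~\ref{sec:phase} constructs the complex functions, and
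Section~\ref{sec:M} builds $\M_\e$ from them. Section~\ref{sec:GH} estimates the
distortion. Section~\ref{sec:conv} completes the proofs of
Theorems~\ref{th:main} and~\ref{th:hol}, and Section~\ref{sec:lower} proves
Theorem~\ref{th:lower}. The appendices contain the periodic model and the proof
of Proposition~\ref{prop:plain}.

\section{Phase fields and their zero sets}\label{sec:phase}

Throughout, $h=\sqrt\e$ is small. Constants are independent of $\e$, $\rho$ and
position. For a real-linear map $L$, we denote by $|L|$ the operator norm and set
$\sigma(L)=\min_{|\xi|=1}|L^*\xi|$. Thus $L$ is onto if and only if $\sigma(L)>0$.

Regard $\N$ as a domain in a closed $d$-manifold, and extend $\g$ and $\theta^a$
to that manifold. We may assume that $\theta^a$ is supported in an open set $U_a$
such that $b_a$ is parallel on $U_a\cap\N$. Let $Q_r=[-r,r]^d$. Fix finitely many
charts onto neighborhoods of $Q_3$, in each of which $\N$ is given by
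$x_1,\dots,x_k\ge0$ for some $k\ge0$, and such that the interiors of the cubes
$Q_1$ cover $\N$. Note that $\N$ is convex in each chart.

A \emph{phase field} is a tuple $s=(s_1,\dots,s_m)$ of smooth complex functions.
We set $Ds_a=ds_a-2\pi i\e^{-1}s_a\theta^a$ and, where $s_a\ne0$,
\begin{equation}\label{eq:forms}
\theta^a_\e=\frac{\e}{2\pi}\,d\arg s_a,\qquad
\beta^a=\theta^a_\e-\theta^a=\frac{\e}{2\pi}\im\frac{Ds_a}{s_a}.
\end{equation}
The form $\theta_\e^a$ is closed and has periods in $\e\Z$.

For a point $z\in Q_2$ in one of the charts, let
$\phi^a_z(z+\xi)=\theta^a_j(z)\xi^j+\frac12\partial_k\theta^a_j(z)\xi^j\xi^k$.
The \emph{representative} of $s$ at $z$ is $u=(u_a)$, where
\[
u_a(y)=\bigl(e^{-2\pi i\phi^a_z/\e}s_a\bigr)(z+hy).
\]
By Taylor's formula, $D$ acts on $u_a$ as
\begin{equation}\label{eq:gauge}
d-\pi i\,\omega(y,\cdot)+O\bigl(h(1+|y|^2)\bigr),\qquad \omega=d\theta^a(z),
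\end{equation}
and the derivatives of the error term obey the same bound.

A \emph{node} is a point of $h\Z^d\cap Q_2$ in one of the charts. Let $\|s\|_k$
be the largest $C^k(Q_2)$ norm of a representative of $s$ at a node. By
\eqref{eq:gauge}, representatives at nodes a distance $O(h)$ apart differ by a
change of variables and a unimodular factor, both with uniformly bounded
derivatives. Sort the nodes into $J$ classes according to their chart and the
residue of $z/h$ modulo $5$. The number $J$ is independent of $h$, and within one
class the cubes $z+hQ_2$ are disjoint. Fix a cutoff $\chi$ supported in the
interior of $Q_2$ and equal to $1$ near $Q_1$. If we add $\chi q_z$ to the
representative at each node $z$ of one class, then $s$ changes by at most
$C\max_z\|q_z\|_{C^k}$ in the norm $\|\cdot\|_k$.

For a set $A$ of indices, write $u_A=(u_a)_{a\in A}$, and similarly $y_I$. Let
$\tr(u)$ be the minimum of $1/2$ and of all the quantities
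\begin{align}
&|u_A(y)|+\sigma\bigl(du_A(y)|_{\{y_I=0\}}\bigr),
&&A\ne\emptyset,\ I\subset\{1,\dots,d\},\ y\in Q_1,\ y_I=0,\label{eq:T1}\\
&\textstyle\sum_{j=0}^d|\partial_v^ju_a(y)|,
&&1\le a\le m,\ y\in Q_1,\ |v|=1.\label{eq:T2}
\end{align}
The function $\tr$ is Lipschitz on $C^d(Q_1)$. We call $s$
\emph{$\nu$-transverse} if $\tr(u)\ge\nu$ at every node. Condition \eqref{eq:T2}
is used only in Appendix~\ref{sec:plain}.

\begin{proposition}\label{prop:trans}
For all $K>0$ and $\delta\in(0,1/4)$ there is $\nu>0$ with the following
property. If $\|s\|_{d+2}\le K$, then there is a $\nu$-transverse $s'$ with
$\|s'-s\|_{d+2}\le\delta$, such that $s_a'=1$ outside the $Ch$-neighborhood of
$\{s_a\neq1\}$.
\end{proposition}

\begin{proof}
Let $u\in C^{d+1}(Q_2;\C^{m'})$ with $m'\le m$. Then $\tr(u+q)>0$ for almost every
$\C^{m'}$-valued polynomial $q$ of degree at most $d$. For \eqref{eq:T1} this is
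Sard's theorem, applied to the constant term of $q$. For \eqref{eq:T2}, the map
\[
(y,v,q)\mapsto\bigl(\partial_v^j(u_a+q_a)(y)\bigr)_{j=0}^d\in\C^{d+1}
\]
is a $C^1$ submersion. Its zero set has codimension $2d+2$, whereas $(y,v)$ ranges
over a manifold of dimension $2d-1$. Hence the zero set projects to a null set of
polynomials.

Bounded sets in $C^{d+2}$ are relatively compact in $C^{d+1}$. It follows that for
every $\delta'>0$ there is $\nu(\delta')>0$ such that each $u$ with
$\|u\|_{C^{d+2}}\le K+1$ admits a $q$ with $\|q\|_{C^{d+2}}\le\delta'$ and
$\tr(u+q)\ge\nu(\delta')$.

Now treat the classes in turn. At each node of the $j$-th class, apply this with
$\delta'=\delta_j$ to those components for which $\min_{Q_1}|u_a|<1/2$, and add
$\chi q$ to them. Any quantity in \eqref{eq:T1} or \eqref{eq:T2} that involves
another component is at least $1/2$. So $\tr\ge\nu(\delta_j)$ at these nodes after
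the $j$-th step. Choose the $\delta_j$ successively so that
\[
CJ\delta_j\le\min\{\delta,\nu(\delta_1),\dots,\nu(\delta_{j-1})\}
\]
with $C$ large. Then the total change is at most $\delta$, and later steps reduce
each earlier bound by at most one half. A component that initially equals $1$ on
$z+hQ_1$ keeps modulus at least $3/4$ there, so it is never modified at $z$.
\end{proof}

At a regular zero of $s_a$, let $\kappa=|Ds_a|/\sigma(Ds_a)\ge1$. Suppose that
$\|s\|_2\le K$, and that $\sigma(du_a)\ge\nu$ at the zeros of $s_a$ in a set
$Y\subset\Ball(\N,h)$. By the implicit function theorem, within a distance $ch$ of
each of these zeros the zero set is a graph of curvature $O(1/h)$. Therefore
\begin{equation}\label{eq:crude}
\e\int_{Y\cap\{s_a=0\}}\kappa^2\,d\Haus\le C(K,\nu)\,\Vol\Ball(Y,h).
\end{equation}
To obtain the sharp constant we use the following model, which is constructed in
Appendix~\ref{sec:theta}.

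\begin{lemma}\label{lem:theta}
Let $\omega$ be a constant two-form on a Euclidean space, and let
$D_\omega=d-\pi i\,\omega(y,\cdot)$. There is a smooth complex function
$\Theta_\omega$, with $\Theta_0=1$, such that $\Theta_\omega$ and its
$D_\omega$-derivatives of each order are bounded in terms of an upper bound for
$|\omega|_*$. Its zero set is periodic and has $\Haus$-measure $|\omega|_*$ per
unit volume, and $\kappa=1$ on it. If no coefficient $\lambda_j$ of $\omega$ lies
in $(0,\lambda)$, then the periods are at most $C(\lambda)$, and
$|\Theta_\omega|+\sigma(D_\omega\Theta_\omega)\ge c(\lambda)>0$.
\end{lemma}

\begin{proposition}\label{prop:sbar}
For every $\eta>0$ there are $K,\nu>0$ such that, for small $\e$, there is a
$\nu$-transverse phase field $\bar s$ with $\|\bar s\|_{d+2}\le K$ and
\begin{equation}\label{eq:mass}
\e\int_{Z_a}\kappa^2\,d\Haus\le\m_a+\frac\eta2,\qquad
Z_a=\{\bar s_a=0\}\cap\Ball(\N,h).
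\end{equation}
Moreover, $\bar s_a=1$ outside a fixed compact subset of $U_a$.
\end{proposition}

\begin{proof}
Take $\chi_a\in C_c^\infty(U_a)$ equal to $1$ near the support of $\theta^a$. The
phase field $(1-\chi_a)$ has bounded norm. Proposition~\ref{prop:trans} turns it
into a $\nu_0$-transverse phase field $s^0$ of bounded norm.

Fix $\lambda>0$. For a given $a$, let $X\subset\N$ be the set where no coefficient
of $d\theta^a$ lies in $(0,\lambda)$. Then $\Vol(\N\setminus X)\to0$ as
$\lambda\to0$. Fill $\N$, up to volume $o(1)$, with non-overlapping coordinate
cubes of side $h^{3/4}$, and call those that meet $X$ \emph{cells}. In each cell
choose $z\in X$. Consider the function whose representative at $z$ is
$\Theta_\omega$, for $\omega=d\theta^a(z)$ and the Euclidean structure $\g(z)$.
Let $s_a^1$ equal this function in the cell, except in a collar of width $h$
along its boundary. Let $s_a^1=s_a^0$ outside the cells, and interpolate with a
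cutoff in the collars.

In a cell, the error term in \eqref{eq:gauge} is $O(h^{1/2})$. Hence
$\|s^1\|_{d+2}\le K-1$, with $K$ independent of $\lambda$. Let $\bar s$ be obtained
from $s^1$ by Proposition~\ref{prop:trans}, with $\delta\ll\nu_0$. The assertion
on supports holds because the model equals $1$ in every cell that misses the
support of $\theta^a$. We split the left side of \eqref{eq:mass} into three parts.

Outside the cells, $\bar s_a$ is $\delta$-close to $s_a^0$. By \eqref{eq:crude}
with $\nu_0/2$, this part contributes at most $C\Vol(\N\setminus X)+o(1)$, where
$C$ is independent of $\lambda$ and $\delta$.

The $h$-neighborhoods of the collars contribute at most $C(\delta)h^{1/4}$, again
by \eqref{eq:crude}.

In the rest of a cell, the representative $u_a$ of $\bar s_a$ at $z$ satisfies
\[
|u_a-\Theta_\omega|+|D_\omega(u_a-\Theta_\omega)|\le C\delta .
\]
If $\delta$ is small in terms of $\lambda$, its zero set lies in a normal graph
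over that of $\Theta_\omega$, of $C^1$ norm at most $C(\lambda)\delta$, and
$\kappa\le1+C(\lambda)\delta+o(1)$. In the variable $y$ the cell has side
$h^{-1/4}$, while the periods are bounded. Summing over the cells, this part
contributes at most $(1+C(\lambda)\delta)\m_a+o(1)$.

It remains to choose first $\lambda$, then $\delta$, and then $\e$ small.
\end{proof}

The last step is the corrugation. It ensures that a path can stay near the zero
set only if it is far from straight. Let $K_1$ be a constant of equivalence
between the $\g$-norm and the Euclidean norm in the charts. A \emph{test pair}
$(\gamma,v)$ consists of a $K_1$-Lipschitz curve $\gamma:[0,L]\to Q_1$ with
$L\le1$, and a vector $v$ with $K_1^{-1}\le|v|\le K_1$.

\begin{proposition}\label{prop:corr}
For every $\alpha\in(0,1/4)$ there are $C_\alpha>0$ and numbers $t_n\in(0,1)$,
$n\ge1$, independent of $\e$, with the following property. For each $n$ there is
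a phase field $s$ with $\|s-\bar s\|_1\le\alpha$, and with $s_a=1$ outside a
compact subset of $U_a$, such that at every node, for every $a$ and every test
pair,
\begin{equation}\label{eq:corr}
\bigl|\{t:|u_a(\gamma(t))|\le t_n\}\bigr|
\le2\cdot8^{-n}+C_\alpha\int_0^L|\dga-v|^2\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $f(y)=\sum_{j=1}^d3^j\cos y_j$. We claim that there is $\delta_0>0$ such that
\begin{equation}\label{eq:sublevel}
\bigl|\{t\in[0,1]:|f(y+tv)+l(t)|\le\delta_0\}\bigr|\le1/8
\end{equation}
for all $y\in\R^d$, all $v$ as above and all affine functions $l$. Otherwise take
counterexamples with $\delta_0\to0$. The functions $l$ stay bounded, since they
are bounded on sets of measure $1/8$. In the limit, some $f(y+tv)+l(t)$ vanishes
on a set of positive measure, and hence on $\R$ by analyticity. Then $f(y+tv)$ is
bounded and affine, so it is constant. This is impossible: the terms with the
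highest frequency $|v_j|$ cannot cancel, because $3^j>\sum_{k<j}3^k$.

\emph{One corrugation.} Let $u$ be a complex function with $\|u\|_{C^1}\le K+1$
and $\|u\|_{C^2}\le K'$. Given a slope $\varsigma\in(0,1)$ and a threshold $r>0$,
set
\[
u'=u+\varsigma w\,\chi(y)f(y/w),\qquad r'=\delta_0\varsigma w/2 .
\]
We show that if the wavelength $w$ is small in terms of $K'$, $\varsigma$ and $r$,
then
\begin{equation}\label{eq:onestep}
\bigl|\{|u'\circ\gamma|\le r'\}\bigr|\le
\tfrac18\bigl|\{|u\circ\gamma|\le r\}\bigr|
+\frac{C}{\varsigma^2}\int_0^L|\dga-v|^2+w,
\end{equation}
with $C$ independent of $K'$, $\varsigma$ and $r$.

Divide $[0,L]$ into intervals of length $w$ and a remainder shorter than $w$. Let
$\delta_1$ be a small constant. The intervals on which
$\int|\dga-v|^2>\delta_1^2\varsigma^2w$ are accounted for by the middle term of
\eqref{eq:onestep}. On any other interval, say $[0,w]$, we have
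$|\gamma(t)-\gamma(0)-tv|\le\delta_1\varsigma w$. Hence, for some affine $l$,
\[
\Bigl|\frac{\re u'(\gamma(t))}{\varsigma w}
-f\Bigl(\frac{\gamma(0)+tv}{w}\Bigr)-l(t/w)\Bigr|
\le C\delta_1+\frac{CK'w}{\varsigma}\le\frac{\delta_0}{2},
\]
where we fix $\delta_1$ first and then take $w$ small. By \eqref{eq:sublevel},
$|u'\circ\gamma|\le r'$ on at most one eighth of the interval. If this inequality
holds at even one point, then $|u\circ\gamma|\le Cw\le r$ on the whole interval.
This proves \eqref{eq:onestep}.

\emph{Iteration.} Start from $\bar s$ and $r=1/4$, and perform $n$ rounds of $J$
steps each. In the $j$-th step of the $k$-th round, corrugate at all nodes of the
$j$-th class, with slope $\varsigma_k=2^{k-n}\varsigma_*$ and a common wavelength
$w$, and replace $r$ by $r'$. As before, modify only the components with
$\min_{Q_1}|u_a|<1/2$. For the others, the left side of \eqref{eq:onestep} is
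zero.

The total change in $\|\cdot\|_1$ is at most $CJ\varsigma_*$, so we may take
$\varsigma_*=c\alpha$. The assertion on supports follows as in
Proposition~\ref{prop:trans}. Before each step, $\|s\|_2$ has a bound independent
of $\e$. We can therefore choose $w\le8^{-n}/n$, independent of $\e$, such that
\eqref{eq:onestep} holds and $\{|s'_a|\le r'\}\subset\{|s_a|\le r\}$ everywhere.

Fix a node, an index $a$ and a test pair. Let $T_k$ be the time that $\gamma$
spends in the sublevel set after the $k$-th round. Steps belonging to other
classes do not increase this time, so $T_0\le1$ and
\[
T_k\le\tfrac18T_{k-1}+C\,4^{n-k}\varsigma_*^{-2}\int_0^L|\dga-v|^2+8^{-n}/n .
\]
Since $\sum_{k\le n}8^{k-n}4^{n-k}\le2$, we obtain \eqref{eq:corr}, with $t_n$ the
final threshold.
\end{proof}

\section{Construction of the locally-Euclidean manifolds $\M_\e$}\label{sec:M}

Fix $\bar s$ as in Proposition~\ref{prop:sbar}, and let $\alpha$ be small in terms
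of $K$, $\nu$ and $\eta$. In this section, $s$ is either $\bar s$ or one of the
phase fields of Proposition~\ref{prop:corr}. We use only the bound
$\|s-\bar s\|_1\le\alpha$ and the assertion on supports, so no constant depends
on $n$. Define $\theta_\e^a$ by \eqref{eq:forms}, and set
\[
\Sigma_a=\{s_a=0\}\cap\N,\qquad
\M_\e=\{x\in\N:|s_a(x)|\ge\tau\text{ for all }a\},\qquad
\tau=C_1\rho/h,
\]
where $C_1\ge1$ is a constant such that $|Ds_a|\le C_1/h$. Taking $c_0$ small makes
$\tau$ as small as we need.

\begin{proposition}\label{prop:shape}
The sets $\Sigma_a$ and $\M_\e$ are smooth manifolds with corners, and
$\partial\Sigma_a\subset\partial\N$. If $d\le3$, distinct $\Sigma_a$ are at
distance at least $ch$. For $x\in\N$ and $t>0$,
\begin{gather}
c\min\{1,\ds(x,\Sigma_a)/h\}\le|s_a(x)|\le C_1\ds(x,\Sigma_a)/h,\label{eq:size}\\
\Vol\bigl(\N\cap\Ball(x,h)\cap\{|s_a|\le t\}\bigr)\le Ct^2h^d .\label{eq:vol}
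\end{gather}
Every point of $\N$ is within $C\rho$ of $\M_\e$. Any $x,x'\in\M_\e$ are joined in
$\M_\e$ by a path of $\g$-length at most $C\ds(x,x')$.
\end{proposition}

\begin{proof}
Write $x=z+hy^0$, with $z$ a node and $y^0\in Q_{1/2}$. Let $u$ and $\bar u$
represent $s$ and $\bar s$ at $z$. For a small constant $c_1$, put
\[
I=\{i:|y^0_i|\le c_1\},\qquad A=\{a:|\bar u_a(y^0)|\le c_1\}.
\]
If $A\ne\emptyset$, apply \eqref{eq:T1} at the projection of $y^0$ to $\{y_I=0\}$.
Together with the $C^2$ bound, this gives
$\sigma(d\bar u_A(y^0)|_{\{y_I=0\}})\ge\nu/2$. In particular $2|A|\le d$. In all
cases we can complete $(y_I,\bar u_A)$ by linear functions $y'$ to a map $\bar G$
whose derivative at $y^0$ is bounded and has a bounded inverse.

The map $G=(y_I,u_A,y')$ satisfies
$|dG(y)-d\bar G(y^0)|\le C(\alpha+|y-y^0|)$. For small $\alpha$, it is therefore a
uniformly bi-Lipschitz diffeomorphism from a neighborhood $W$ of $y^0$ onto a
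product $\Pi$ of intervals and discs, of a fixed radius $c_2$, centered at
$G(y^0)$. Take $c_2$ so small that on $W$ we have $|y_i|<1$ for all $i$,
$y_i\ne0$ for $i\notin I$, and $|u_a|\ge c_1/2$ for $a\notin A$.

In the coordinates $G$, the set $\N$ is given by $y_i\ge0$ for some of the
$i\in I$. For $\tau<c_1/2$, the set $\M_\e$ is given by the further inequalities
$|u_a|\ge\tau$, $a\in A$. All the assertions except the last can be read off from
this product structure.

Let $\tau<c_2/4$, and take two points of $\M_\e$ whose images lie in the
concentric product of radius $c_2/2$. Join them by a segment in each factor, and
replace any chord of a circle $|u_a|=\tau$ by the shorter arc. The resulting path
stays in $\Pi$. This proves the last assertion when $\ds(x,x')\le ch$. In general,
divide a shortest path in $\N$ into pieces of length between $ch/4$ and $ch/2$,
and move each division point by at most $C\rho\le ch/4$ into $\M_\e$.
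\end{proof}

The inclusions
$\Ball(\Sigma,\rho)\subset\N\setminus\M_\e\subset\Ball(\Sigma,C\rho)$ follow from
\eqref{eq:size}. Since zero is a regular value of $s_a$, the manifold $\Sigma_a$
is oriented, and $\theta^a_\e$ has period $\pm\e$ around it.

\begin{proposition}\label{prop:items}
Items 1--3 of Theorem~\ref{th:main} hold, and $F_\e$ is uniformly bi-Lipschitz.
\end{proposition}

\begin{proof}
By \eqref{eq:forms},
\begin{equation}\label{eq:beta}
|\beta^a|\le Ch/|s_a|,\qquad P-\id=\sum_a\beta^a\otimes b_a .
\end{equation}
On $\M_\e$ this gives $|\beta^a|\le C\e/\rho$, and $|P-\id|\le1/2$ if $C_0$ is
large. The bi-Lipschitz bound now follows from Proposition~\ref{prop:shape}.

The connection $P^{-1}\circ\nabla\circ P$ is flat and preserves $\g_\e$. As $b_a$
is parallel near the support of $\theta^a_\e$, its torsion is
\[
P^{-1}\bigl(\nabla_X(PY)-\nabla_Y(PX)-P[X,Y]\bigr)
=P^{-1}\sum_ad\theta^a_\e(X,Y)\,b_a=0 .
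\]
This proves Item~1.

By \eqref{eq:vol}, $\Vol(\N\cap\{|s_a|\le t\})\le Ct^2$. This implies the bound on
$\Vol\Ball(\Sigma,r)$, the bound $\int_\N|\beta^a|\le Ch$, and
\[
\int_{\M_\e}|\beta^a|^p\le C_ph^p\int_{\rho/h}^1t^{1-p}\,dt
=C_p\,\mathcal{E}_p(\e,\rho).
\]
Let $\psi$ be a smooth $(d-2)$-form supported in the interior of $\N$. Stokes's
theorem on $\{|s_a|\ge t\}$, with $t\to0$, gives
$\int\theta_\e^a\wedge d\psi=\e\int_{\Sigma_a}\psi$ for the appropriate
orientation of $\Sigma_a$. Hence
\begin{equation}\label{eq:current}
\Bigl|\e\int_{\Sigma_a}\psi-\int_\N d\theta^a\wedge\psi\Bigr|
=\Bigl|\int_\N\beta^a\wedge d\psi\Bigr|\le Ch\sup|d\psi| .
\end{equation}

It remains to prove the two bounds involving $\m_a$. For $q\in Z_a$, let
$\Delta_q$ be the geodesic disc of radius $C\alpha h$ normal to $Z_a$ at $q$. By
\eqref{eq:size} applied to $\bar s$, a point of $\N$ outside all these discs has
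$|\bar s_a|\ge2\alpha$, and hence $|s_a|\ge\alpha$. Such points contribute at most
$C\e/\alpha^2$ to $\int|\beta^a|^2$.

Since $Z_a$ has curvature $O(1/h)$, its normal exponential map has Jacobian
$1+O(\alpha)$ on the discs. On $\Delta_q$, a representative at a nearby node
satisfies $u_a=O(\alpha)$ and $du_a=d\bar u_a(q)+O(\alpha)$. Thus $u_a$ is
injective on $\Delta_q$, and $\Sigma_a$ is contained in a normal graph over $Z_a$
of slope $O(\alpha)$. It follows that
\[
\Haus(\Sigma_a)\le(1+C\alpha)\,\Haus(Z_a).
\]
Moreover, $|Ds_a|^2$ is at most $(1+C\alpha)\kappa(q)^2$ times the Jacobian of
$u_a|_{\Delta_q}$ with respect to $\g$, where $\kappa$ refers to $\bar s_a$.
Changing variables,
\[
\int_{\Delta_q\cap\M_\e}|\beta^a|^2
\le(1+C\alpha)\frac{\kappa(q)^2\e^2}{4\pi^2}
\int_{\tau\le|\zeta|\le1}\frac{d^2\zeta}{|\zeta|^2}
\le(1+C\alpha)\frac{\kappa(q)^2\e^2}{2\pi}\log\frac h\rho .
\]
Integrate over $q\in Z_a$. Both bounds follow from \eqref{eq:mass} once $\alpha$
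is fixed small enough.
\end{proof}

\section{Gromov-Hausdorff convergence}\label{sec:GH}

We bound $\ds_\e-\ds$ first from above and then from below. Only the second bound
needs the corrugation.

\begin{proposition}\label{prop:upper}
For $x,x'\in\M_\e$, we have $\ds_\e(x,x')\le\ds(x,x')+C(h+\rho^2/\e)$.
\end{proposition}

\begin{proof}
We average over perturbations of a shortest path. Let $X_1,\dots,X_k$ be the
vector fields $\chi\partial_i$ of all the charts. For $\xi\in[0,1]^k$, let
$\Phi_\xi$ be the time-$h$ flow of $\sum_j\xi_jX_j$. These fields point weakly
inward along $\partial\N$, so $\Phi_\xi(\N)\subset\N$. The map $\Phi_\xi$ moves
points by $O(h)$, and $|d\Phi_\xi|\le1+Ch$.

Each $q\in\N$ lies in the cube $Q_1$ of some chart. The derivative of
$\Phi_\xi(q)$ with respect to the $d$ parameters of that chart is $h(\id+O(h))$.
So for uniformly distributed $\xi$, the point $\Phi_\xi(q)$ has a density at most
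$Ch^{-d}$, supported in $\Ball(q,Ch)$. Define
\[
\Gamma=\sum_a\Bigl(\frac{h}{|s_a|}+\mathbf 1_{\{|s_a|\le\tau\}}\Bigr).
\]
By \eqref{eq:vol}, the mean of $\Gamma(\Phi_\xi(q))$ is at most $C(h+\tau^2)$.

The function $f=\ds_\e(x,\cdot)$ is $C$-Lipschitz with respect to $\ds$. Extend it
to $\N$ with the same constant. Let $\gamma$ be a unit-speed shortest path in $\N$
from $x$ to $x'$, and let $\gamma_\xi=\Phi_\xi\circ\gamma$. Where all
$|s_a|>\tau$, the derivative of $f\circ\gamma_\xi$ is at most the $\g_\e$-speed of
$\gamma_\xi$. Elsewhere it is at most $C$. By \eqref{eq:beta},
\[
f(x')-f(x)\le Ch+\int_0^{\ds(x,x')}\bigl(1+Ch+C\,\Gamma(\gamma_\xi(t))\bigr)\,dt .
\]
Averaging over $\xi$ gives the claim.
\end{proof}

For the opposite bound, call a curve $\gamma$ in $\M_\e$ \emph{short} if its
$\g$-length is at most $ch$, with $c$ small. A short curve lies in $z+hQ_1$ for
some node $z$. In that chart we use the constant inner product $\g(\gamma(0))$,
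and parametrize $\gamma$ by the corresponding arclength on $[0,L]$. Let $v$ be a
unit vector in the direction of $\gamma(L)-\gamma(0)$, arbitrary if this
difference vanishes. Put $B=\sum_a\beta^a\otimes b_a(\gamma(0))$, and define the
\emph{excess} and the \emph{gain} of $\gamma$ by
\begin{align*}
e&=L-|\gamma(L)-\gamma(0)|=\frac12\int_0^L|\dga-v|^2,\\
\gain(\gamma)&=|\gamma(L)-\gamma(0)|-\int_0^L|\dga+B\dga| .
\end{align*}
Freezing $\g$ and $b_a$ changes lengths by $O(hL)=O(\e)$, and the chord of $\gamma$
lies in $\N$. Hence $\ds(\gamma(0),\gamma(L))$ exceeds the $\g_\e$-length of
$\gamma$ by at most $\gain(\gamma)+C\e$. A nearly shortest path in $\M_\e$ has
bounded $\g$-length, so it splits into $O(1/h)$ short curves. Therefore
\begin{equation}\label{eq:reduce}
\ds-\ds_\e\le\frac Ch\Bigl(\e+\sup_{\gamma\text{ short}}\gain(\gamma)\Bigr).
\end{equation}

\begin{proposition}\label{prop:lowerdist}
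If $s$ is the $n$-th phase field of Proposition~\ref{prop:corr}, and $C_0$ is
large enough independently of $n$, then $\ds-\ds_\e\le C(h/t_n+8^{-n})$.
\end{proposition}

\begin{proof}
Let $\gamma$ be short. Clearly $\gain(\gamma)\le\int_0^L|B|-e$. By
\eqref{eq:beta}, $|B|\le Ch/t_n$ when all $|s_a|>t_n$, and $|B|\le C/C_0$ always.
After rescaling by $h$, $(\gamma,v)$ is a test pair. By \eqref{eq:corr}, the time
during which some $|s_a|\le t_n$ is at most $C(8^{-n}h+C_\alpha e)$. Thus
\[
\gain(\gamma)\le\frac{Ch^2}{t_n}+\frac{C}{C_0}\bigl(8^{-n}h+C_\alpha e\bigr)-e .
\]
Take $C_0\ge CC_\alpha$ and use \eqref{eq:reduce}.
\end{proof}

\section{Convergence of \Wz\ manifolds}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $n=n(\e)\to\infty$ so slowly that $h/t_n\to0$. Items~1--4 then follow from
Propositions~\ref{prop:items}, \ref{prop:upper} and~\ref{prop:lowerdist}.

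Suppose that $\rho=o(\sqrt\e)$. The first two conditions of
Definition~\ref{def:conv} follow from Items~2 and~4. The map $P^{-1}$ belongs to
$\mathrm{SO}(\g,\g_\e)$, and it takes any local $\nabla$-parallel frame $E$ to a
$\nabla_\e$-parallel frame. Both $\dist(dF_\e^{-1},\mathrm{SO}(\g,\g_\e))$ and
$|P^{-1}E-E|$ are at most $C|P-\id|$. This tends to zero in $L^p$ by Item~3, since
$\mathcal{E}_p(\e,\rho)\le\mathcal{E}_p(\e,\e)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hol}]
If $\nabla$ has trivial holonomy, then so does $\nabla_\e$, and
Theorem~\ref{th:main} applies.

Conversely, suppose that $\M_n\to\N$ and that $\M_n$ has a global parallel frame
$G_n$. Cover $\N$ by finitely many balls $V_j=\Ball(x_j,r_j)$, such that
$\Ball(x_j,4r_j)$ lies in a set $U_j$ as in Definition~\ref{def:conv}, with frames
$E^j$ and $E_n^j$. Since $\dis F_n\to0$, any two points of $F_n^{-1}(V_j)$ are
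joined by a path of length at most $2r_j+o(1)$. For the same reason, the image of
this path lies in $\Ball(x_j,3r_j+o(1))\subset U_j$. So for large $n$ we have
$E^j_n=G_nA^j_n$ on all of $F_n^{-1}(V_j)$, with a single constant matrix $A^j_n$.

Along a subsequence, almost every point eventually lies in $F_n(\M_n)$, and the
frames converge at almost every point. Hence on $V_j\cap V_k$,
\[
(E^j)^{-1}E^k=\lim_n\,(A^j_n)^{-1}A^k_n .
\]
The holonomy of $\nabla$ along a loop is a product of such transition matrices
around a closed chain of balls. The corresponding product on the right side is
the identity for every $n$.
\end{proof}

\section{Optimality of the rates}\label{sec:lower}

In this section we prove Theorem~\ref{th:lower} by slicing $\N$ into planes. We
use the ball construction \cite{San98,Jer99} in the following form (see
\cite[Chapter~4]{SS07}).

\begin{quote}\itshape
Let $\mathcal U\subset\R^2$ be a finite union of closed discs whose radii sum to
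$r_0$, and let $r_1>r_0$. Then $\mathcal U$ is covered by disjoint closed discs
$\Delta_j$ whose radii sum to $r_1$, such that every smooth map
$w:\Delta_j\setminus\operatorname{int}\mathcal U\to S^1$ satisfies
\[
\int_{\Delta_j\setminus\mathcal U}|dw|^2\ge
2\pi\,|\deg(w,\partial\Delta_j)|\log\frac{r_1}{r_0}.
\]
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Write $H=H_\e$, $\omega=d\theta$ and $\beta=\theta_\e-\theta$. Let $V$ be a closed
coordinate cube in the interior of $\N$ on which $\omega_{12}\ge\lambda>0$. A
\emph{slice} is a plane on which $x_3,\dots,x_d$ are constant. Let $S\subset V$ be
a square in a slice, of side at least $\rho$, and let $|S\cap\Ball(H,\rho)|$
denote area. A maximal $\rho$-separated subset of $H\cap S$ shows that
\begin{equation}\label{eq:cover}
H\cap S\text{ is covered by at most }C\rho^{-2}|S\cap\Ball(H,\rho)|
\text{ open discs of radius }\rho .
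\end{equation}

\emph{The orders of magnitude.} For $x\in V$, let $\delta(x)$ be the distance from
$x$ to $H\cap V$ within its slice. By \eqref{eq:cover} and Fubini's theorem,
$|\{\delta\le2r\}|\le Cr^2/\e$ for $r\ge\rho$. Fix a non-zero smooth function
$\zeta\ge0$ supported in the interior of $V$, and let
$\chi_r=\min\{1,(\delta-r)_+/r\}$. Since $d\beta=-\omega$ outside $H$, Stokes's
theorem in each slice gives
\[
\int\zeta\chi_r\,\omega_{12}\,dx\le
C\int_{V\setminus H}|\beta|+\frac Cr\int_{\{r<\delta<2r\}}|\beta| .
\]
For $\rho\le r\le ch$ with $c$ small, the left side exceeds a positive constant.
If the first term on the right is at least half of that constant, the claimed
bounds are trivial. Otherwise $\int_{\{r<\delta<2r\}}|\beta|\ge cr$. Taking
$r=\rho$ gives $\sup|\beta|\ge c\e/\rho$. By H\"older's inequality,
\[
\int_{\{r<\delta<2r\}}|\beta|^p\ge c_p\,r^p(r^2/\e)^{1-p}=c_p\,\e^{p-1}r^{2-p}.
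\]
Summing over $r=2^k\rho\le ch$ gives the bound $c_p\mathcal{E}_p(\e,\rho)$.

\emph{The constant.} Let $\LL=\log(h/\rho)$, so that $\LL\to\infty$. We claim that
\begin{equation}\label{eq:planar}
\int_{V\setminus H}(\beta_1^2+\beta_2^2)\,dx\ge
(1-o(1))\frac{\e\LL}{2\pi}\,\lambda|V| .
\end{equation}
Tile the slices of $V$, up to a fraction $o(1)$, by squares $S$ of side
$\ell=\LL h\to0$. By Markov's inequality, the squares with
$|S\cap\Ball(H,\rho)|>\LL^3\rho^2$ sweep out a volume
$O(\ell^2/(\e\LL^3))=O(1/\LL)$. It thus suffices to show that each of the other
squares satisfies
\begin{equation}\label{eq:square}
\int_{S\setminus H}|\beta|^2\ge(1-o(1))\frac{\e\LL}{2\pi}\lambda\ell^2,
\end{equation}
uniformly in $S$. Here forms are restricted to the slice and norms are Euclidean.
We may assume that the left side is at most $\lambda\e\LL\ell^2$.

Apply the ball construction to the discs in \eqref{eq:cover}, with
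$r_0\le C\LL^3\rho$ and $r_1=h$. Then $\log(r_1/r_0)\ge(1-o(1))\LL$. Let $S_t$ be
the concentric square of side $\ell-2t$. The values of $t$ for which $\partial S_t$
meets some $\Delta_j$ have measure at most $2h$. So there is $t\in(0,\LL^{1/2}h)$
for which $\partial S_t$ misses all the discs and
\[
\Bigl|\int_{\partial S_t}\beta\Bigr|^2\le4\ell\int_{\partial S_t}|\beta|^2
\le\frac{8\ell\cdot\lambda\e\LL\ell^2}{\LL^{1/2}h}=8\lambda\LL^{-1/2}\ell^4 .
\]
Since $\theta_\e$ is closed,
\[
\sum_{\Delta_j\subset S_t}\int_{\partial\Delta_j}\theta_\e
=\int_{S_t}\omega+\int_{\partial S_t}\beta\ge(1-o(1))\lambda\ell^2 .
\]
(In particular, the collection of discs is not empty.)

Let $\theta_j$ be the constant form that agrees with $\theta$ at the center of
$\Delta_j$. As the periods lie in $\e\Z$, the map
$w=\exp\bigl(2\pi i\e^{-1}\int(\theta_\e-\theta_j)\bigr)$ is well defined on
$\Delta_j\setminus H$. The ball construction yields
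\[
\sum_{\Delta_j\subset S_t}\int_{\Delta_j\setminus H}|\theta_\e-\theta_j|^2
\ge(1-o(1))\frac{\e\LL}{2\pi}\lambda\ell^2 .
\]
On the other hand,
$\sum_j\int_{\Delta_j}|\theta-\theta_j|^2\le Ch^4=o(\e\LL\ell^2)$. The triangle
inequality in $L^2$ gives \eqref{eq:square}, and hence \eqref{eq:planar}.

Finally, let $\eta'>0$. About any interior point $x$, choose coordinates that are
orthonormal at $x$ and in which
$\omega(x)=\sum_j\lambda_j\,dx_{2j-1}\wedge dx_{2j}$. Apply \eqref{eq:planar} to
each of the orthogonal planes with $\lambda_j>0$, and add the results. For every
sufficiently small cube $V$ centered at $x$, we get
\[
\liminf_{\e\to0}\frac{2\pi}{\e\LL}\int_{V\setminus H}|\beta|^2
\ge\int_V(|\omega|_*-\eta').
\]
By Vitali's covering theorem, finitely many disjoint such cubes fill $\N$ up to an
arbitrarily small volume. Letting $\eta'\to0$ completes the proof.
\end{proof}

\appendix

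\section{The periodic model}\label{sec:theta}

In this appendix we prove Lemma~\ref{lem:theta}. On $\C^k$, with $1\le k\le d/2$,
let $\omega_0$ be the standard K\"ahler form, and let $\Lambda=(2\Z+2i\Z)^k$. The
functions satisfying
\[
u(z+l)=e^{\pi i\omega_0(l,z)}u(z),\qquad l\in\Lambda,
\]
are the sections of a Hermitian line bundle on $\C^k/\Lambda$. The operator
$D_{\omega_0}$ is a unitary connection on this bundle, with Chern form $\omega_0$,
and it defines a holomorphic structure. The bundle is an exterior product of
bundles of degree four on elliptic curves, so it has no base points. By Bertini's
theorem, it has a holomorphic section $\Theta^k$ transverse to zero. Fix one such
section for each $k$. By compactness of the torus, its covariant derivatives are
bounded, and $|\Theta^k|+|D_{\omega_0}\Theta^k|\ge c$.

Given $\omega\ne0$, choose orthonormal coordinates
$(z,y')\in\C^k\times\R^{d-2k}$ in which
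$\omega=\sum_{j\le k}\lambda_j\,d\re z_j\wedge d\im z_j$, with all $\lambda_j>0$.
Set
\[
\Theta_\omega(z,y')=\Theta^k(\sqrt{\lambda_1}z_1,\dots,\sqrt{\lambda_k}z_k).
\]
This rescaling is holomorphic and pulls $D_{\omega_0}$ back to $D_\omega$. Hence
$D_\omega\Theta_\omega$ is complex linear in $z$, so that
$\sigma(D_\omega\Theta_\omega)=|D_\omega\Theta_\omega|$. This gives $\kappa=1$ and
all the stated bounds.

It remains to compute the density of the zero set. Let $Z$ be the zero set in the
rescaled torus $T$. It is a complex hypersurface, Poincar\'e dual to $\omega$. By
Wirtinger's formula,
\[
\mathcal H^{2k-2}(Z)=\int_Z\frac{\omega_0^{k-1}}{(k-1)!}
=\int_T\omega\wedge\frac{\omega_0^{k-1}}{(k-1)!}=|\omega|_*\Vol(T).
\]

\section{Proof of Proposition~\ref{prop:plain}}\label{sec:plain}

Here $s=\bar s$. The results of Section~\ref{sec:M} and
Proposition~\ref{prop:upper} apply, and the curvature bound follows from
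transversality and the $C^2$ bound. Let $\mu=\e/\rho\le1/C_0$. For a short curve,
\[
|\dga+B\dga|\ge1+\langle\dga,B\dga\rangle
\ge1+\langle v,B\dga\rangle-\tfrac14|\dga-v|^2-|B|^2 .
\]
In terms of the representative at a nearby node,
$\beta^a=\frac{\e}{2\pi}d\arg u_a+O(h)$. Hence
\begin{equation}\label{eq:gain}
\gain(\gamma)\le-\frac e2+C\e\Bigl(1+\sum_a\Bigl|\int_\gamma d\arg u_a\Bigr|\Bigr)
+\int_0^L|B|^2 .
\end{equation}
Keeping the frozen coefficients fixed, this also holds for each subarc, with its
own $v$ and $e$. The gain is subadditive under concatenation.

\paragraph{Item 1.}
Along a segment in $Q_1$ on which $u_a\ne0$, the change of $\arg u_a$ is uniformly
bounded. Indeed, by \eqref{eq:T2} and the $C^{d+1}$ bound, the segment splits into
boundedly many intervals, on each of which some derivative of $\re u_a$ or
$\im u_a$, of order between $0$ and $d$, does not vanish. That real or imaginary
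part has at most $d$ zeros in the interval, so the argument changes there by at
most $(d+1)\pi$.

An arc of length $L$ and excess $e$ stays within $\sqrt{2eL}$ of its linearly
parametrized chord. If $eL\le c\rho^2$, the linear homotopy to the chord avoids
the zeros of all the $u_a$. For such an arc, \eqref{eq:gain} gives
\[
\gain\le-e/2+C_2\e+C\mu^2L
\]
with a fixed constant $C_2$. Now cut a short curve each time the current subarc
reaches excess $2C_2\e$ or length $L_0=c\rho^2/(2C_2\e)$. For subarcs of the first
kind, the first two terms cancel. There are at most $1+h/L_0$ other subarcs. Hence
$\gain(\gamma)\le C(\e+\mu^2h)$. Item~1 follows from \eqref{eq:reduce} and
Proposition~\ref{prop:upper}, since $2h\le\rho^2/\e+\mu^2$.

\paragraph{Item 2.}
A short curve lies in one of the neighborhoods $W$ from the proof of
Proposition~\ref{prop:shape}. If $A=\emptyset$, then $|B|\le Ch$ and
$\gain\le C\e$. Otherwise $A=\{a\}$. The function $U=hu_a$, viewed as a function
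of $x$, has a bounded, uniformly invertible and nearly constant derivative along
$\gamma$. Moreover, $|U|\ge\rho$ and $|B|\le C\e/|U|$ there. After multiplying $U$
by a unimodular constant, $f=\re U$ satisfies $\partial_vf\ge2c$. So along
$\gamma$,
\[
\dot f\ge2c-C|\dga-v|\ge c-C|\dga-v|^2 .
\]
The total decrease of $f$ is therefore at most $Ce$. Whenever $\arg U$ changes by
$4\pi$, the function $f$ drops from at least $\rho$ to at most $-\rho$. Thus
$|\int_\gamma d\arg u_a|\le C(1+e/\rho)$. The other arguments change by $O(1)$.
Furthermore,
\[
\int_0^L|B|^2\le C\e^2\int_0^L\frac{\dot f+C|\dga-v|^2}{\rho^2+f^2}\,dt
\le C\mu\e+C\mu^2e .
\]
By \eqref{eq:gain}, $\gain\le C\e+(C\mu-\frac12)e\le C\e$ if $C_0$ is large. We
conclude as in Item~1.

\paragraph{Item 3.}
We first locate many dislocations with a screw component. Let $V$ be a small
interior ball on which the axial torsion does not vanish. Apply
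\eqref{eq:current} to $\psi=\zeta b_a^\flat$, where $\zeta\ge0$ is a non-zero
function supported in $V$, and sum over $a$. The length of $\Sigma$ is $O(1/\e)$.
Hence, for some $a$, the unit tangent $\mathbf t$ of $\Sigma_a$ satisfies
$|\g(b_a,\mathbf t)|\ge c$ on a subset of $\Sigma_a\cap\operatorname{supp}\zeta$ of
length at least $c/\e$. A ball of radius $2h$ contains length $O(h)$ of $\Sigma_a$.
So this subset contains a set $Y$ of at least $ch^{-3}$ points whose $h$-balls are
disjoint.

Next we construct a shortcut at each $y\in Y$. Let $q(t)$, $0\le t\le\delta h$, be
the arclength parametrization of $\Sigma_a$ starting at $y$, with $\delta$ small.
Choose $R\sim\e$ to be a large multiple of $\rho$, so that the helix
$\gamma(t)=\exp_{q(t)}(R\mathbf n(t))$ lies in $\M_\e$. Here the unit normal
$\mathbf n$ rotates with angular velocity $k/R$, where $|k|\le1$. Then
$\dga=\dot q+k\mathbf n^\perp+O(h)$. Taylor expansion of a representative about
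$q(t)$ gives
\[
\beta^a(\dga)=\frac{\e k}{2\pi R}
\im\frac{Ds_a(\mathbf n^\perp)}{Ds_a(\mathbf n)}+O(h).
\]
By transversality, the imaginary part has a constant sign, and its modulus lies
between two positive constants. The other forms $\beta^{a'}$ are $O(h)$ along
$\gamma$. Therefore
\[
|P\dga|^2=1+2\,\g(b_a,\dot q)\,\beta^a(\dga)+O(k^2+h).
\]
For a small fixed $|k|$ and the right sign of $k$, we get $|P\dga|\le1-2c_*$, where
$c_*>0$ is independent of $y$ and of the small numbers $\e$ and $\delta$.

Suppose that $\dis F_\e\to0$ along a sequence. Since $V$ is small, we can choose
finitely many points $x_j$ on a larger concentric sphere, such that the functions
$f_j=\ds(x_j,\cdot)$ are smooth near $\bar V$, and every unit vector $\mathbf t$
over $\bar V$ satisfies $df_j(\mathbf t)\ge1-c_*$ for some $j$. Let $f_{j,\e}$ be a
$C$-Lipschitz extension to $\N$ of the $\ds_\e$-distance from a point of $\M_\e$
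nearest to $x_j$. Then $f_{j,\e}\to f_j$ uniformly. Almost everywhere on $\M_\e$ we
have $|df_{j,\e}|\le1+|P-\id|$, so
\[
\limsup\|df_{j,\e}\|_{L^2}^2\le\Vol(\N)=\|df_j\|_{L^2}^2 .
\]
It follows that $df_{j,\e}\to df_j$ strongly in $L^2$.

We can thus choose $y\in Y$ such that the mean of $\sum_j|df_{j,\e}-df_j|^2$ over
$\Ball(y,h)$ tends to zero. The functions $f_{j,\e}-f_j$ are uniformly Lipschitz.
By rescaling and the Arzel\`a--Ascoli theorem, their oscillation on $\Ball(y,h)$ is
$o(h)$. Take the helix at $y$, and an index $j$ with $df_j(\dot q(0))\ge1-c_*$. Then
\[
(1-2c_*)\delta h\ge f_{j,\e}(\gamma(\delta h))-f_{j,\e}(\gamma(0))
\ge(1-c_*-C\delta)\delta h-o(h).
\]
For small fixed $\delta$ this is a contradiction. \qed

\end{document}
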